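\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ff}{\boldsymbol{f}}

\begin{document}

\title[$\dot H^m$ estimates without induction]{Upper and lower $\dot H^m$ estimates for parabolic equations without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guterres, Niche, Perusato and Zingano showed, for a general class of forced parabolic equations, that decay of the $L^2$ norm at the rate $t^{-\alpha}$ implies decay of the $\dot H^m$ norm at the rate $t^{-\alpha-m/2}$. We prove their theorem, with explicit constants, by integrating a single energy inequality once, over $[t/2,t]$. No derivative of intermediate order is estimated. We also obtain their lower bounds and their reverse upper bound without iteration and under weaker hypotheses.
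\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Many models of viscous flow, the Navier--Stokes equations among them, can be written as
\begin{equation}
\label{eq:main}
\uu_t+\GG(\uu)=\nu\Delta\uu+\ff,\qquad x\in\RR^n,\quad t>0,
\end{equation}
with viscosity $\nu>0$, nonlinear term $\GG(\uu)$ and force $\ff$. Guterres, Niche, Perusato and Zingano \cite{GNPZ} found general conditions under which the decay rate of $\uu$ in $L^2$ determines that of its derivatives. Their proofs climb from $L^2$ to $\dot H^m$ one derivative at a time. The purpose of this article is to get there in one step.

We keep the framework of \cite{GNPZ}. Thus $\uu\in C_w([0,\infty),L^2(\RR^n))$ is a weak solution of \eqref{eq:main} and, for some $t_*>0$,
\begin{equation}
\label{eq:reg}
\uu,\ff\in C^\infty(\RR^n\times(t_*,\infty))\cap C((t_*,\infty),H^k(\RR^n))\qquad\text{for all }k\ge0.
\end{equation}
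We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $D^k\uu$ for the array of all derivatives $D_{\ell_1}\cdots D_{\ell_k}\uu$, $1\le\ell_1,\dots,\ell_k\le n$. With the unitary Fourier transform,
\begin{equation}
\label{eq:Ek}
E_k(t):=\|D^k\uu(t)\|^2=\int_{\RR^n}|\xi|^{2k}\,|\widehat\uu(\xi,t)|^2\,d\xi .
\end{equation}
The hypotheses are the following. Two of them carry an index, because we need them only for particular orders $k$.

\begin{itemize}
\item There are $C_0,T_0,\alpha>0$ such that
\begin{equation}
\tag*{(H1)}
\|\uu(t)\|\le C_0\,t^{-\alpha},\qquad t>T_0.
\end{equation}
\item There are $\tau_k>t_*$ and a continuous function $g_k$, with $g_k(t)\to0$ as $t\to\infty$, such that
\begin{equation}
\tag*{(H2)$_k$}
\big|(D^k\uu,D^k\GG(\uu))\big|\le g_k(t)\,E_{k+1}(t),\qquad t>\tau_k.
\end{equation}
\item There are $\beta,F_k,\sigma_k>0$ such that
\begin{equation}
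\tag*{(H3)$_k$}
\|D^k\ff(t)\|\le F_k\,t^{-\beta-\frac k2},\qquad t>\sigma_k.
\end{equation}
\item There are $D_0,t_0>0$ and $\eta\ge\alpha$ such that
\begin{equation}
\tag*{(H4)}
\|\uu(t)\|\ge D_0\,t^{-\eta},\qquad t>t_0.
\end{equation}
\end{itemize}
As in \cite{GNPZ}, it is understood in (H2)$_k$ that the $k$ times differentiated equation may be multiplied by $D^k\uu$ and integrated in space and time. In other words, $E_k$ is locally absolutely continuous on $(\tau_k,\infty)$ and satisfies, almost everywhere, the energy identity
\begin{equation}
\label{eq:energy}
E_k'+2\nu E_{k+1}=2(D^k\uu,D^k\ff)-2(D^k\uu,D^k\GG(\uu)).
\end{equation}
Whenever (H2)$_k$ holds, we fix a time $\theta_k=\theta_k(\nu,\tau_k,g_k)\ge\tau_k$ after which $g_k\le\nu/4$.

\subsection{Results}
We begin with the main theorem of \cite{GNPZ}.

\begin{Theorem}
\label{thm:upper}
Let $m\ge1$. Assume {\rm(H1)}, {\rm(H2)$_m$} and {\rm(H3)$_{m-1}$}, with $\delta:=\beta-\alpha-1\ge0$. Then, for all $t>2\max\{T_0,\sigma_{m-1},\theta_m\}$,
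\begin{equation}
\label{eq:explicit}
\nu^m\,t^{2\alpha+m}\,\|D^m\uu(t)\|^2\le 2^{2\alpha+m}\Big(m^mC_0^2+2\nu^{m-1}F_{m-1}^2\,(t/2)^{-2\delta}\Big).
\end{equation}
In particular, there are $C_m>0$ and $T_m>t_*$ such that
\[
\|D^m\uu(t)\|\le C_m\,\nu^{-\frac m2}\,t^{-\alpha-\frac m2},\qquad t>T_m .
\]
Here $C_m=C_m(C_0,\alpha)$ if $\beta>\alpha+1$, and $C_m=C_m(C_0,\alpha,\nu,F_{m-1})$ if $\beta=\alpha+1$, while $T_m=T_m(C_0,T_0,\nu,\alpha,\beta,F_{m-1},\sigma_{m-1},\tau_m,g_m)$.
\end{Theorem}

Theorem 1.1 of \cite{GNPZ} assumes (H2)$_k$ and (H3)$_k$ for all $0\le k\le\widehat m$. It follows, together with its assertions about the constants, by applying Theorem \ref{thm:upper} to any $1\le m\le\widehat m$. (The dependence of $T_m$ on $T_0$ is not listed in the statement in \cite{GNPZ}. It is present in the proof there and is unavoidable; see Section \ref{sec:heat}.)

The idea is to multiply the energy inequality of order $m$ by $s^{m+1}$, where $s$ is the time elapsed since $t/2$. At frequency $\xi$, the growth of this weight and the dissipation together contribute $(m+1)r^m-r^{m+1}$, with $r=\nu s|\xi|^2$. This polynomial is bounded above, so only the $L^2$ norm is left.

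\begin{Remark}
The tools are classical, and what we offer is a shorter way of combining them.

The proof in \cite{GNPZ} follows Hagstrom, Lorenz, J.~P.~Zingano and P.~R.~Zingano \cite{HLZZ}; see also \cite{BGPZ}. It uses weighted energy inequalities of the orders $0,\dots,m$, and hands a space-time estimate from each order to the next. We borrow from it the use of a weight vanishing at the initial time. Schonbek's Fourier splitting method \cite{S}, as applied to derivatives in \cite{SW}, is also inductive; comparing $|\xi|^2$ with the reciprocal of time is the central idea of that method. Biswas and Tadmor \cite{BT} combine the inequalities of all orders in a telescoping sum.

Interpolating directly against a norm of low order goes back to Nash \cite{N} and is the basis of the method of Guo and Wang \cite{GW}. There it leads to a nonlinear differential inequality, which in the presence of a force would call for a comparison argument. Our polynomial bound is a linear form of the same interpolation inequality, $E_m^{m+1}\le E_0E_{m+1}^m$. A direct time-weighted argument for derivatives of any order, for the Navier--Stokes equations in Besov spaces, appears in \cite[Appendix C]{SWYZ}.

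The closest argument we know is that of Brandolese, Pageard and Perusato \cite[Section 2]{BPP}, for $m=1$ and the planar Navier--Stokes equations. They too work on $[t/2,t]$ and move a derivative off the force. They then conclude with the energy inequality of the order below, which is the step that becomes an induction when $m>1$. The proof given here needs no second energy inequality and no Gronwall or comparison argument, and it treats $\beta=\alpha+1$ and $\beta>\alpha+1$ in one computation.
\end{Remark}

We turn to lower bounds. For these, hypotheses of orders $0$ and $1$ suffice for all derivatives.

\begin{Theorem}
\label{thm:lower}
Assume {\rm(H1)}, {\rm(H2)$_0$}, {\rm(H2)$_1$}, {\rm(H3)$_0$} and {\rm(H4)}. Put $q=\eta/\alpha$ and $M=(1+2C_0/D_0)^{1/\alpha}$, and suppose that $\beta>\eta+\frac{q+1}2$. Then there is $t_1>t_*$ such that, for every $m\ge1$,
\[
\|D^m\uu(t)\|\ge D_0\,(24M\nu)^{-\frac m2}\,t^{-\eta-\frac{mq}2},\qquad t>t_1 .
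\]
The time $t_1$ depends only on $C_0,D_0,\alpha,\beta,\eta,F_0,T_0,t_0,\sigma_0,\theta_0,\theta_1$.
\end{Theorem}

This contains Theorems 1.5 and 1.6 of \cite{GNPZ}. When $\eta=\alpha$ our condition on $\beta$ is theirs, $\beta>\alpha+1$. When $\eta>\alpha$ it is weaker than their condition $\beta>2\eta-\alpha+(q-1)\widehat m+1$.

One step in the proof of Theorem \ref{thm:lower} also lets us pass from $D\uu$ back to $\uu$.

\begin{Theorem}
\label{thm:reverse}
Suppose that $\|\uu(t)\|\to0$ as $t\to\infty$, and that $\|D\uu(t)\|\le C_1t^{-\alpha_1}$ for $t>T_1$, where $\alpha_1>\frac12$. Assume {\rm(H2)$_0$} and {\rm(H3)$_0$}, with $\beta\ge\alpha_1+\frac12$. Then
\[
\|\uu(t)\|^2\le\Big(\frac{6\nu C_1^2}{2\alpha_1-1}+\frac{4F_0^2}{(\beta-1)^2}\Big)\,t^{1-2\alpha_1},\qquad t>\max\{1,T_1,\sigma_0,\theta_0\}.
\]
\end{Theorem}

In \cite[Theorem 1.9]{GNPZ} this rate is reached by an iteration, which loses a factor $t^\epsilon$ when $\beta=\alpha_1+\frac12$.

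Section \ref{sec:proofs} contains the proofs. In Section \ref{sec:examples} we test the constants on the heat equation and illustrate the results with the Navier--Stokes equations.

\section{Proofs}
\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:upper}:}
Take $k=m$ in \eqref{eq:energy}. After time $\theta_m$, the nonlinear term is at most $\frac\nu2E_{m+1}$. For the force, an integration by parts gives
\[
2(D^m\uu,D^m\ff)=-2(\Delta D^{m-1}\uu,D^{m-1}\ff)\le\frac\nu2E_{m+1}+\frac2\nu\|D^{m-1}\ff\|^2 .
\]
Hence
\begin{equation}
\label{eq:ineq}
E_m'+\nu E_{m+1}\le\frac2\nu\,\|D^{m-1}\ff\|^2\qquad\text{a.e. on }(\theta_m,\infty).
\end{equation}
On $[0,\infty)$ the polynomial $(m+1)r^m-r^{m+1}$ is largest at $r=m$, where it equals $m^m$. Put $r=\nu s|\xi|^2$ and integrate against $|\widehat\uu|^2\,d\xi$. By \eqref{eq:Ek},
\begin{equation}
\label{eq:poly}
(m+1)(\nu s)^mE_m-(\nu s)^{m+1}E_{m+1}\le m^mE_0\qquad\text{for every }s\ge0 .
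\end{equation}
Now let $h=t/2>\max\{T_0,\sigma_{m-1},\theta_m\}$. By \eqref{eq:ineq} and \eqref{eq:poly}, and then by (H1) and (H3)$_{m-1}$, for almost every $s\in(0,h)$ we have
\begin{align}
\frac{d}{ds}\Big[\nu^ms^{m+1}E_m(h+s)\Big]
&\le m^mE_0(h+s)+2\nu^{m-1}s^{m+1}\|D^{m-1}\ff(h+s)\|^2\label{eq:key}\\
&\le h^{-2\alpha}\big(m^mC_0^2+2\nu^{m-1}F_{m-1}^2\,h^{-2\delta}\big).\notag
\end{align}
The average of the left side over $(0,h)$ is $(\nu h)^mE_m(t)$. This proves \eqref{eq:explicit}.

If $\delta=0$, take $C_m^2$ to be the right side of \eqref{eq:explicit}. If $\delta>0$, take $C_m^2=2^{2\alpha+m}(m^m+1)C_0^2$, and require also that $(T_m/2)^{2\delta}\ge2\nu^{m-1}F_{m-1}^2/C_0^2$. \hfill$\Box$

\begin{Remark}
The variants in \cite[Remark 1.3]{GNPZ} come out as well. The proof is unchanged if $\alpha=0$. Moreover, the first line of \eqref{eq:key}, started at any time $t-h>\theta_m$ with $h>0$, gives
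\[
(\nu h)^mE_m(t)\le\sup_{[t-h,\,t]}\Big(m^m\|\uu\|^2+2\nu^{m-1}h^{m+1}\|D^{m-1}\ff\|^2\Big).
\]
Suppose that $\|\uu(t)\|=o(t^{-\alpha})$ and $\beta\ge\alpha+1$. Taking $h=\varepsilon t$ with $0<\varepsilon\le\frac12$, we find $\limsup_{t\to\infty}t^{2\alpha+m}E_m(t)\le C\varepsilon$, with $C$ independent of $\varepsilon$. Hence $\|D^m\uu(t)\|=o(t^{-\alpha-m/2})$.
\end{Remark}

The other two theorems use the $L^2$ energy identity backwards in time.

\begin{Lemma}
\label{lem:back}
Assume {\rm(H2)$_0$}. For $T>t>\theta_0$,
\[
E_0(t)\le2E_0(T)+6\nu\int_t^TE_1\,d\tau+4\Big(\int_t^T\|\ff\|\,d\tau\Big)^2 .
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{lem:back}:}
Let $S=\max_{[t,T]}\|\uu\|$ and $I=\int_t^T\|\ff\|\,d\tau$. By \eqref{eq:energy} with $k=0$, we have $-E_0'\le3\nu E_1+2S\|\ff\|$ almost everywhere on $[t,T]$. Integrating from a point where the maximum is attained up to $T$, we get
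\[
S^2\le E_0(T)+3\nu\int_t^TE_1\,d\tau+2SI .
\]
Since $2SI\le\frac12S^2+2I^2$ and $E_0(t)\le S^2$, the claim follows. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:lower}:}
As in \cite{GNPZ}, we compare the times $t$ and $T=Mt^q$. The difference is that we bound the quotient $E_1/E_0$ from below, which settles all orders at once.

Let $t>\max\{1,T_0,t_0,\sigma_0,\theta_0,\theta_1\}$, so that $T>t$. By (H1), the choice of $M$ and (H4),
\[
E_0(T)\le C_0^2M^{-2\alpha}t^{-2\eta}\le\tfrac14D_0^2\,t^{-2\eta}\le\tfrac14E_0(t).
\]
Since $\beta>1$, inequality \eqref{eq:ineq} with $m=1$ and (H3)$_0$ give
\[
E_1(\tau)\le E_1(t)+\frac2\nu F_0^2\,t^{1-2\beta},\qquad\tau\ge t .
\]
Inserting these two bounds and (H3)$_0$ in Lemma \ref{lem:back}, we obtain
\[
\tfrac12E_0(t)\le6\nu Mt^qE_1(t)+12MF_0^2\,t^{q+1-2\beta}+\frac{4F_0^2}{(\beta-1)^2}\,t^{2-2\beta}.
\]
Here $2-2\beta\le q+1-2\beta<-2\eta$. So there is $t_1$, depending only on the stated quantities, after which the last two terms add up to at most $\frac14D_0^2t^{-2\eta}\le\frac14E_0(t)$. Therefore
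\[
\frac{E_1(t)}{E_0(t)}\ge\frac1{24M\nu\,t^q},\qquad t>t_1 .
\]
Jensen's inequality for the probability measure $|\widehat\uu(\xi,t)|^2\,d\xi/E_0(t)$ now yields
\[
E_m(t)\ge E_0(t)\Big(\frac{E_1(t)}{E_0(t)}\Big)^m\ge D_0^2\,(24M\nu)^{-m}\,t^{-2\eta-mq}
\]
for every $m\ge1$ and $t>t_1$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm:reverse}:}
Let $T\to\infty$ in Lemma \ref{lem:back}, insert the bounds for $\|D\uu\|$ and $\|\ff\|$, and use $t^{2-2\beta}\le t^{1-2\alpha_1}$ for $t\ge1$. \hfill$\Box$

\section{Examples}
\label{sec:examples}

\subsection{The heat equation}
\label{sec:heat}
Let $\GG=0$ and $\ff=0$, and choose initial data with $|\widehat\uu_0(\xi)|=|\xi|^{2\alpha-n/2}e^{-\nu|\xi|^2}$. Integration in polar coordinates gives
\[
E_m(t)=c_n\,\Gamma(2\alpha+m)\,\big(2\nu(1+t)\big)^{-2\alpha-m},\qquad m\ge0,
\]
with $c_n>0$ depending only on $n$. Thus (H1) holds with $C_0^2=c_n\Gamma(2\alpha)(2\nu)^{-2\alpha}$, and any admissible constant in Theorem \ref{thm:upper} satisfies
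\[
C_m^2\ge2^{-m}\,\frac{\Gamma(2\alpha+m)}{\Gamma(2\alpha)}\,C_0^2 .
\]
By Stirling's formula, the factor $m^m$ in \eqref{eq:explicit} is optimal up to a factor exponential in $m$. We have not tried to optimize the latter; for the Navier--Stokes equations, a better one is found in \cite{HLZZ}.

Next, take $\uu_0\ne0$ with Fourier transform supported in an annulus, so that $\uu$ decays exponentially. All the multiples $\lambda\uu$, $\lambda>0$, satisfy (H1) with the same $C_0$ and $\alpha$; only $T_0$ changes. At any fixed time, $\lambda\|D^m\uu(t)\|\to\infty$ as $\lambda\to\infty$. Hence $T_m$ has to depend on $T_0$.

\subsection{The Navier--Stokes equations}
Let $\uu$ be a Leray solution in $\RR^3$, so that $\GG(\uu)=\uu\cdot\nabla\uu+\nabla p$ and $\nabla\cdot\uu=0$, and let $\ff=0$. By \cite{L}, \eqref{eq:reg} holds for some $t_*$, and $E_1\in L^1(0,\infty)$. We recall the standard verification of (H2)$_k$; compare \cite{BGPZ,HLZZ}.

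For $k=0$ we may take $g_0=0$. Let $k\ge1$ and $\uu(t)\neq0$. Integration by parts, the product estimate $\|D^k(\uu\otimes\uu)\|\le c\|\uu\|_{L^\infty}\|D^k\uu\|$ and Agmon's inequality $\|\uu\|_{L^\infty}\le c(E_1E_2)^{1/4}$ give
\[
\big|(D^k\uu,D^k\GG(\uu))\big|\le K_k\,(E_1E_2)^{1/4}\,(E_k/E_{k+1})^{1/2}\,E_{k+1},
\]
with $K_k$ depending only on $k$. By \eqref{eq:Ek} and the Cauchy--Schwarz inequality, $E_j/E_{j+1}$ is nonincreasing in $j$, so $(E_k/E_{k+1})^2\le E_0/E_2$. We may therefore take $g_k=K_k(E_0E_1)^{1/4}$, provided this tends to zero.

By \eqref{eq:energy}, $E_0$ is nonincreasing after $t_*$, and so is $E_1$ as long as $g_1<\nu$. Since $E_1$ is integrable, $g_1<\nu$ at some time after $t_*$. From then on $E_0E_1$ is nonincreasing and integrable, so it does tend to zero.

Consequently, if $D_0t^{-\alpha}\le\|\uu(t)\|\le C_0t^{-\alpha}$ for large $t$, Theorems \ref{thm:upper} and \ref{thm:lower} give, for every $m\ge1$ and all large $t$,
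\[
D_0\,(24M)^{-\frac m2}\le\nu^{\frac m2}\,t^{\alpha+\frac m2}\,\|D^m\uu(t)\|\le2^\alpha(2m)^{\frac m2}\,C_0 .
\]
The lower bound holds from a time that is independent of $m$.

\end{document}
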